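\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\title[Dispersion on hyperbolic space]{A short proof of the dispersion estimates\\ for the Schr\"odinger equation\\ on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
We give a short proof of Banica's representation formula, dispersion estimates and weighted Strichartz estimates for the Schr\"odinger equation on $\HH^n$. In the variable $\cosh\rho$, the kernel is a derivative of order $\frac{n-1}{2}$ of a Gaussian. We bound the derivatives of integer order by the Leibniz rule, and those of half-integer order by the geometric mean of the two neighbouring bounds. This replaces the analysis of the oscillatory integrals that occur in even dimensions. The argument also gives the sharper kernel bound of Anker and Pierfelice.
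\end{abstract}
\maketitle

\section{Introduction}

On a Riemannian manifold, the study of the nonlinear Schr\"odinger equation starts from the decay of the linear flow, and this decay depends on the geometry. On $\RR^n$ the kernel of $e^{it\Delta}$ has modulus $(4\pi|t|)^{-n/2}$, and the Strichartz estimates follow (\cite{KT}). On the sphere they hold only with a loss of derivatives (\cite{BGT}). On hyperbolic space $\HH^n$, Banica (\cite{Ba}) showed that the flow has an additional decay in space. The purpose of this article is to give a simpler proof of her result.

We fix some notation. Let $n\geq2$ and $\nu=\frac{n-1}{2}$. We write $0$ for the origin of $\HH^n$, $d\Omega$ for the volume element and $\rho=d(\Omega,\Omega')$ for the distance. For a weight $w$ we set $L^q(w)=L^q(w\,d\Omega)$ if $q<\infty$, and $\|F\|_{L^\infty(w)}=\|wF\|_{L^\infty}$. Throughout, $u(t)=e^{it\Delta}u_0$ is the solution of
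$$i\partial_tu+\Delta u=0,\qquad u(0)=u_0\in L^2(\HH^n).$$

We begin with the explicit form of $u$, which is Theorem 1.1 of \cite{Ba}.

\begin{theorem}\label{rep}
Let $u_0\in L^1\cap L^2$ and $t\neq0$. If $n$ is odd, then
\begin{equation}\label{odd}
u(t,\Omega)=\frac{c\,e^{-it\nu^2}}{|t|^{1/2}}\int_{\HH^n}u_0(\Omega')\Big(\frac{\partial_\rho}{\sinh\rho}\Big)^{\frac{n-1}{2}}e^{i\frac{\rho^2}{4t}}\,d\Omega',
\end{equation}
and if $n$ is even, then
\begin{equation}\label{even}
u(t,\Omega)=\frac{c\,e^{-it\nu^2}}{|t|^{3/2}}\int_{\HH^n}u_0(\Omega')\Big(\frac{\partial_\rho}{\sinh\rho}\Big)^{\frac{n-2}{2}}\int_\rho^\infty\frac{s\,e^{i\frac{s^2}{4t}}\,ds}{\sqrt{\cosh s-\cosh\rho}}\,d\Omega'.
\end{equation}
The constants $c$ depend only on $n$ and on the sign of $t$.
\end{theorem}

The corresponding formulas for the heat kernel are classical (\cite{DM}, \cite{GN}). We derive them by integrating over horospheres, that is, by the Abel transform (\cite{Ko}), and then continue analytically in time. The Fourier inversion formula on $\HH^n$ and the Legendre functions used in \cite{Ba} are not needed.

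The main result is Theorem 1.2 of \cite{Ba}. In its statement $T>0$ is arbitrary, and $C$ depends only on $n$, on $T$ and on the Lebesgue exponents.

\begin{theorem}\label{disp}
i) For $n\geq2$ and $0<|t|\leq T$,
\begin{equation}\label{local}
|u(t,\Omega)|\leq\frac{C}{|t|^{n/2}}\int_{\HH^n}|u_0(\Omega')|\Big(\frac{\rho}{\sinh\rho}\Big)^{\nu}d\Omega'.
\end{equation}
For $n\geq3$ and $|t|\geq1$,
\begin{equation}\label{large}
|u(t,\Omega)|\leq\frac{C}{|t|^{3/2}}\int_{\HH^n}|u_0(\Omega')|\Big(\frac{\rho}{\sinh\rho}\Big)^{\nu}d\Omega'.
\end{equation}
For $n\geq2$ and $|t|\geq1$,
\begin{equation}\label{large2}
|u(t,\Omega)|\leq\frac{C}{|t|^{3/2}}\int_{\HH^n}|u_0(\Omega')|\Big(\frac{\rho}{\sinh\rho}\Big)^{\nu}\,\frac{1+\rho}{\sqrt\rho}\,d\Omega'.
\end{equation}

ii) Let $n\geq3$, let $u_0$ be radial, and let $w(\Omega)=\frac{\sinh d(0,\Omega)}{d(0,\Omega)}$. Then, for $0<|t|\leq T$,
\begin{equation}\label{weighted}
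\|u(t)\|_{L^\infty(w)}\leq\frac{C}{|t|^{n/2}}\|u_0\|_{L^1(w^{-1})},
\end{equation}
and, for all $p,q\geq2$ with $\frac2p+\frac nq=\frac n2$,
\begin{equation}\label{str}
\|u\|_{L^p([0,T],\,L^q(w^{q-2}))}\leq C\|u_0\|_{L^2}.
\end{equation}
\end{theorem}

In \cite{Ba}, estimate (\ref{large}) is stated for odd $n$ and (\ref{large2}) for even $n$. The blow-up theorem of that paper rests on a separate virial argument and is not discussed here.

The difficulty lies in (\ref{local}) for even $n$, where the oscillation in (\ref{even}) has to be used. Banica distinguishes two ranges of $\rho$, cuts the integral into five pieces in all, and relies on an appendix describing the iterated derivatives of the Gaussian. The shortest earlier proof that we know, and the closest to ours, is due to Anker and Pierfelice (\cite{AP}, Proposition 3.1; see \cite{APV} for complex time). They expand the derivatives in powers of $1/t$ and isolate the leading term. They then cut its integral at $\sqrt{\rho^2+|t|}$ and at $\rho+1$, integrate by parts, and estimate the resulting amplitudes. The arguments by spherical Fourier analysis in \cite{IS} and \cite{AMPVZ} lose powers of $1+\rho$, so they do not give (\ref{local}).

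Our observation is that the even dimensions follow from the odd ones by interpolation. In the variable $X=\cosh\rho$, the kernel is essentially $|t|^{-1/2}$ times the derivative of order $\nu$ of $f=e^{i\rho^2/4t}$. A half derivative is bounded by the geometric mean of the suprema of the function and of its first derivative on $[X,\infty)$. For instance,
$$|f|=1\quad\text{and}\quad|\partial_Xf|=\frac1{2|t|}\,\frac{\rho}{\sinh\rho}$$
already give (\ref{local}) on $\HH^2$, because $\rho/\sinh\rho$ decreases. The interpolation inequality is itself proved by one cut and one integration by parts, but the only amplitude to be differentiated is $h^{-1/2}$.

\begin{remark}
The two elementary ingredients are known. Lemma \ref{half} is a Landau--Kolmogorov inequality for fractional derivatives (see \cite{Ar}, \cite{BCPS}). The integral (\ref{stieltjes}) is classical, and it is used in \cite{Ke} to prove a monotonicity property of a heat kernel. We have not seen them applied to the Schr\"odinger kernel. For part ii) we keep the spherical average computed in \cite{Ba}, and we avoid the interpolation of weighted spaces by a change of measure. Strichartz estimates with stronger weights are known (\cite{Pi}, \cite{BCS}).
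\end{remark}

The plan is the following. In \S2 we fix coordinates and bound the derivatives of integer order of the Gaussian. Theorem \ref{rep} is proved in \S3, and the two parts of Theorem \ref{disp} in \S4 and \S5. We quote only two general results: the basic properties of the heat kernel of a complete manifold, and the theorem of Keel and Tao.

\section{Hyperbolic space}

\subsection{Coordinates and the heat kernel}

In the upper half-space model, write a point as $(x,e^s)$ with $x\in\RR^{n-1}$ and $s\in\RR$, the origin being $x=0$, $s=0$. Then
\begin{equation}\label{horo}
\begin{gathered}
\Delta=e^{2s}\Delta_x+\partial_s^2-2\nu\partial_s,\qquad d\Omega=e^{-2\nu s}\,dx\,ds,\\
\cosh d(0,\Omega)=\cosh s+\tfrac12e^{-s}|x|^2.
\end{gathered}
\end{equation}

On a complete manifold with Ricci curvature bounded below, $e^{\tau\Delta}$ has a smooth positive kernel for $\tau>0$, which is invariant under isometries. Moreover, every bounded solution of the heat equation that is continuous up to $\tau=0$ is the integral of its initial value against this kernel (\cite{Do}, \cite{Gr}). On $\HH^n$, invariance means that the kernel has the form $P_\tau(\cosh\rho)$. We use no formula or estimate for $P_\tau$.

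\subsection{Derivatives in the variable $\cosh\rho$}

Functions of $\rho\geq0$ are regarded as functions of $X=\cosh\rho\geq1$. For $\alpha>0$ and integers $m\geq0$ we set
$$D=-\partial_X=-\frac{\partial_\rho}{\sinh\rho},\qquad I^\alpha F(X)=\frac1{\Gamma(\alpha)}\int_0^\infty F(X+h)\,h^{\alpha-1}dh,$$
and $D^{m+1/2}=I^{1/2}D^{m+1}$. If $F\geq0$ is continuous, then $I^\alpha I^\beta F=I^{\alpha+\beta}F$ by Tonelli's theorem. If also $m\geq1$ and $I^mF$ is finite almost everywhere, then $I^mF$ is of class $C^m$ on $(1,\infty)$ and $D^mI^mF=F$.

From now on $\Re z\geq0$ and $z\neq0$. We define
$$f_z=e^{-\frac{\rho^2}{4z}},\qquad g=\frac{\rho}{\sinh\rho},\qquad a=\frac g{|z|},\qquad b=\frac1{1+X}.$$
The functions $|f_z|$, $g$, $a$, $b$ are nonincreasing in $X$, and $|f_z|,g\leq1$. Note also that
\begin{equation}\label{gb}
2\leq\frac gb=\rho\coth\frac\rho2\leq2+\rho,\qquad g\asymp(1+\rho)e^{-\rho},\qquad b\asymp e^{-\rho}.
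\end{equation}

\begin{lemma}\label{integer}
For every integer $j\geq1$,
$$|D^jf_z|\leq C_j\,|f_z|\,a\,(a+b)^{j-1}.$$
\end{lemma}

\begin{proof}
The substitution $v=e^y$ gives
\begin{equation}\label{stieltjes}
\int_0^\infty\frac{dy}{X+\cosh y}=\int_1^\infty\frac{2\,dv}{(v+e^\rho)(v+e^{-\rho})}=g(X).
\end{equation}
Differentiating under the integral and using $\cosh y\geq1$, we get $|D^kg|\leq k!\,g\,b^k$. Since $\partial_X\rho^2=2g$, we have $Df_z=\frac1{2z}gf_z$, which settles $j=1$. By the Leibniz rule,
$$|D^{j+1}f_z|\leq a\sum_{k=0}^j\binom jk(j-k)!\,b^{j-k}\,|D^kf_z|.$$
By induction $|D^kf_z|\leq C|f_z|(a+b)^k$ for $0\leq k\leq j$, and the lemma follows.
\end{proof}

In particular $D^jf_z=O(g)=O(X^{-3/4})$ for $j\geq1$, locally uniformly in $z$. Hence $I^{1/2}D^jf_z$ converges absolutely and can be differentiated in $X$ under the integral sign. For either parity of $n$, the function $D^\nu f_z(X)$ is therefore bounded in $X$, continuous in $(z,X)$, and holomorphic in $\Re z>0$.

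\section{The representation of the solutions}

We show that the kernel of $e^{z\Delta}$ is
\begin{equation}\label{K}
K_z=(2\pi)^{-\nu}(4\pi z)^{-1/2}e^{-\nu^2z}\,D^\nu f_z.
\end{equation}

\subsection{Real time}

Let $\gamma_\tau(s)=(4\pi\tau)^{-1/2}e^{-s^2/4\tau}$ and $\psi\in C_0^\infty(\RR)$. By (\ref{horo}), the function
$$v(\tau,x,s)=e^{\nu s-\nu^2\tau}(\gamma_\tau*\psi)(s)$$
solves the heat equation on $\HH^n$ with initial value $e^{\nu s}\psi(s)$. It is bounded, since $\int\gamma_\tau(s)e^{\nu s}ds=e^{\nu^2\tau}$. Computing it at the origin by means of the heat kernel, we find
\begin{align*}
e^{-\nu^2\tau}\int_\RR\gamma_\tau\psi\,ds
&=\int_\RR\psi(s)e^{-\nu s}\int_{\RR^{n-1}}P_\tau\big(\cosh s+\tfrac12e^{-s}|x|^2\big)\,dx\,ds\\
&=(2\pi)^\nu\int_\RR\psi(s)\,I^\nu P_\tau(\cosh s)\,ds.
\end{align*}
In the second line we used polar coordinates in $x$ and put $h=\frac12e^{-s}|x|^2$. As $\psi$ is arbitrary,
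$$I^\nu P_\tau=(2\pi)^{-\nu}(4\pi\tau)^{-1/2}e^{-\nu^2\tau}f_\tau\quad\text{almost everywhere}.$$
If $n$ is odd, we apply $D^\nu$ to both sides. If $n$ is even, we apply $I^{1/2}$ and then $D^{n/2}$; these commute on $f_\tau$, which decays with all its derivatives faster than any power of $X$. In both cases we obtain $P_\tau=K_\tau$.

\subsection{Proof of Theorem \ref{rep}}

For continuous compactly supported $u_0$ and $v_0$, consider the identity
$$\langle e^{z\Delta}u_0,v_0\rangle=\iint K_z(\cosh\rho)\,u_0(\Omega')\,\overline{v_0(\Omega)}\,d\Omega'\,d\Omega.$$
Both sides are holomorphic for $\Re z>0$ and continuous for $\Re z\geq0$, $z\neq0$, by the spectral theorem and by \S2.2 respectively. They agree for $z>0$, hence for all such $z$. Since $K_{it}$ is bounded, we get by density
\begin{equation}\label{conv}
u(t,\Omega)=\int_{\HH^n}K_{it}(\cosh\rho)\,u_0(\Omega')\,d\Omega',\qquad u_0\in L^1\cap L^2.
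\end{equation}
For odd $n$ this is (\ref{odd}). For even $n$ it is (\ref{even}), because $D^\nu f_z=D^{\frac{n-2}2}I^{1/2}Df_z$ and, with $X+h=\cosh s$,
$$I^{1/2}Df_z=\frac1{2z\sqrt\pi}\int_\rho^\infty\frac{s\,e^{-s^2/4z}}{\sqrt{\cosh s-\cosh\rho}}\,ds.$$

\section{The $L^1-L^\infty$ dispersion estimates}

\subsection{The half derivative}

\begin{lemma}\label{half}
Let $F$ be of class $C^1$ on $[X,\infty)$, with $|F|\leq M_0$ and $|DF|\leq M_1$ there, and assume that $I^{1/2}|DF|(X)<\infty$. Then
$$|D^{1/2}F(X)|\leq\frac4{\sqrt\pi}\sqrt{M_0M_1}.$$
\end{lemma}

\begin{proof}
Cut the integral at $h=\delta$ and integrate by parts on $[\delta,\infty)$. This gives
$$\sqrt\pi\,D^{1/2}F(X)=\int_0^\delta\frac{DF(X+h)}{\sqrt h}\,dh+\frac{F(X+\delta)}{\sqrt\delta}-\int_\delta^\infty\frac{F(X+h)}{2h^{3/2}}\,dh.$$
The right-hand side has modulus at most $2M_1\sqrt\delta+2M_0/\sqrt\delta$. Take $\delta=M_0/M_1$.
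\end{proof}

We can now extend Lemma \ref{integer} to half-integer orders.

\begin{prop}\label{main}
For every $n\geq2$,
$$|D^\nu f_z|\leq C\,|f_z|\,a\,(a+b)^{\nu-1}.$$
\end{prop}

\begin{proof}
For odd $n$ this is Lemma \ref{integer}.

Let $\nu=m+\frac12$ with $m\geq1$ an integer. The bounds of Lemma \ref{integer} are nonincreasing in $X$, so Lemma \ref{half} applies to $F=D^mf_z$ with
$$M_0=C|f_z|\,a(a+b)^{m-1},\qquad M_1=C|f_z|\,a(a+b)^m,$$
both evaluated at $X$. Their geometric mean is the required bound.

Let $\nu=\frac12$. Lemma \ref{half} with $F=f_z$ gives $|D^{1/2}f_z|\leq C|f_z|\sqrt a$, which is the claim when $a\geq b$. On the other hand, (\ref{stieltjes}) and the inequality $X+\cosh y\geq\frac12e^{\max(\rho,y)}$ give
$$I^{1/2}g=\sqrt\pi\int_0^\infty\frac{dy}{\sqrt{X+\cosh y}}\leq\sqrt{2\pi}\,(2+\rho)e^{-\rho/2}\leq C\frac g{\sqrt b}.$$
Thus $|D^{1/2}f_z|\leq\frac{|f_z|}{2|z|}I^{1/2}g\leq C|f_z|\,a/\sqrt b$, which is the claim when $a\leq b$.
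\end{proof}

\subsection{Proof of Theorem \ref{disp} i)}

For $z=it$, formula (\ref{K}) and Proposition \ref{main} give
$$|K_{it}|\leq\frac{C}{|t|^{3/2}}\,g\,\Big(\frac g{|t|}+b\Big)^{\nu-1}.$$
If $n\geq3$, then $\nu\geq1$, and $b\leq g$ yields
$$|K_{it}|\leq C\big(|t|^{-n/2}+|t|^{-3/2}\big)\,g^\nu.$$
If $n=2$, the exponent $\nu-1$ is negative, so we may drop either term in the bracket. By (\ref{gb}) we get
$$|K_{it}|\leq C|t|^{-1}\sqrt g\qquad\text{and}\qquad|K_{it}|\leq C|t|^{-3/2}\sqrt g\,\sqrt{2+\rho}.$$
Since $1\leq\sqrt{2+\rho}\leq(1+\rho)/\sqrt\rho$, inserting these bounds in (\ref{conv}) proves (\ref{local}), (\ref{large}) and (\ref{large2}) for $u_0\in L^1\cap L^2$. For general $u_0\in L^2$, truncate $u_0$ to large balls and pass to the limit along a subsequence for which the solutions converge almost everywhere.

\begin{remark}
By (\ref{gb}), Proposition \ref{main} is equivalent to
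$$|K_z|\leq C\,\frac{1+\rho}{|z|^{3/2}}\Big(1+\frac{1+\rho}{|z|}\Big)^{\frac{n-3}2}e^{-\nu\rho-\Re\left(\nu^2z+\frac{\rho^2}{4z}\right)}.$$
This is the bound of \cite{AP} for imaginary $z$, and that of \cite{APV}, in the case of $\HH^n$, for all $\Re z\geq0$.
\end{remark}

\section{The weighted dispersion estimates}

\subsection{The weighted $L^1-L^\infty$ estimate}

Let $n\geq3$. Then $g^\nu\leq g$, so (\ref{local}) holds with $g$ in place of $g^\nu$. If $\Omega$ and $\Omega'$ have polar coordinates $(r,\omega)$ and $(r',\omega')$, then
$$\cosh\rho=\cosh r\cosh r'-\xi\sinh r\sinh r',\qquad\xi=\omega\cdot\omega'.$$
As $\omega'$ ranges over $\mathbb S^{n-1}$, the variable $\xi$ has density $c(1-\xi^2)^{\frac{n-3}2}\leq c$ on $[-1,1]$. Since $g=\frac12\partial_X\rho^2$,
$$\int_{\mathbb S^{n-1}}g\,d\omega'\leq c\int_{-1}^1g\,d\xi=c\,\frac{(r+r')^2-(r-r')^2}{2\sinh r\sinh r'}=\frac{2c}{w(\Omega)\,w(\Omega')}.$$
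For radial $u_0$, integrating first in $\omega'$ therefore gives (\ref{weighted}).

\subsection{The Strichartz estimates}

We use Theorem 1.2 of \cite{KT} in the following form. Let $H$ be a Hilbert space, $\mu$ a measure and $\sigma>1$. Let $U(t):H\to L^2(\mu)$, $t\in\RR$, be uniformly bounded operators such that
$$\|U(t)U(s)^*F\|_{L^\infty(\mu)}\leq C|t-s|^{-\sigma}\|F\|_{L^1(\mu)}\qquad(t\neq s).$$
Then $\|U(\cdot)u_0\|_{L^p(\RR,L^q(\mu))}\leq C\|u_0\|_H$ whenever $p,q\geq2$ and $\frac1p+\frac\sigma q=\frac\sigma2$.

We take
$$H=L^2_{rad}(\HH^n),\qquad d\mu=w^{-2}d\Omega,\qquad U(t)=\mathbf 1_{[0,T]}(t)\,w\,e^{it\Delta},\qquad\sigma=\frac n2.$$
Each $U(t)$ has norm at most $1$. Let $\Pi$ be the average over rotations about the origin. For $s,t\in[0,T]$ we have
$$U(t)U(s)^*F=w\,e^{i(t-s)\Delta}\,\Pi(w^{-1}F),\qquad\|\Pi(w^{-1}F)\|_{L^1(w^{-1})}\leq\|F\|_{L^1(\mu)},$$
so the decay hypothesis follows from (\ref{weighted}). Since $\|wu\|_{L^q(\mu)}=\|u\|_{L^q(w^{q-2})}$, the conclusion is (\ref{str}). This completes the proof of Theorem \ref{disp}.

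\end{document}
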